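\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cant}{2^{\N}}
\newcommand{\str}{2^{<\N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{{\restriction}}
\newcommand{\MLR}{\mathsf{MLR}}
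\newcommand{\KLR}{\mathsf{KLR}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\KLS}{\mathsf{KLS}}
\newcommand{\MWC}{\mathsf{MWCS}}
\newcommand{\ChS}{\mathsf{ChS}}
\numberwithin{equation}{section}

\title[Degrees and bases for KL-randomness]{Degrees and bases for Kolmogorov--Loveland\\ randomness and stochasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove three results on Kolmogorov--Loveland (KL) randomness and
stochasticity relative to an oracle. First, two oracles have the same
KL-random sequences if and only if they are Turing equivalent. For
Martin-L\"of randomness the corresponding relation, LR-equivalence, is much
coarser. More generally, suppose that $B$ is LR-reducible to $A$, or that $B$
computes no diagonally non-computable function. Then KL-randomness relative
to $B$ implies KL-randomness relative to $A$ only if $A\le_TB$. The proof
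builds a sequence that is KL-random relative to $B$ and that the Hadamard
code of $A$ splits into two halves, both non-random relative to $A$. Its main
tool is a version of the pool lemma of Liu and Meng in which the pools may be
thinned out after they have been computed. Second, every set that computes no
diagonally non-computable function is a base for KL-randomness, and a c.e.\
set is a base exactly when it is Turing incomplete. Third, the reducibilities
induced by Church, Mises--Wald--Church and KL-stochasticity all coincide with
Turing reducibility. In particular, no non-computable set is low for any of
these three notions.
\end{abstract}

\maketitle

\section{Introduction}

A relativizable randomness notion $\mathcal R$ compares oracles: $B$ is at
least as strong as $A$ if $\mathcal R^B\subseteq\mathcal R^A$. For
Martin-L\"of (ML) randomness this is the LR-reducibility of Nies \cite{N05},
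\[
A\le_{LR}B\iff\MLR^B\subseteq\MLR^A;
\]
see \cite[Section 8.4]{N09} for such reducibilities in general. It is far
weaker than Turing reducibility. Ku\v cera and Terwijn \cite{KT} built a
non-computable set $A$ with $\MLR^A=\MLR$, and by relativization every LR
degree contains infinitely many Turing degrees.

We ask how much of $A$ can be recovered from the class $\KLR^A$ of sequences
that are Kolmogorov--Loveland random \cite{MSU} relative to $A$. Had
KL-randomness been equal to ML-randomness relative to every oracle (cf.\
\cite[Question 6.2]{MN}), the answer would have been the LR degree of $A$ and
nothing more. Liu and Meng \cite{LM} recently proved that $\KLR\ne\MLR$, and
Kjos-Hanssen \cite{KH} then proved that $\KLR^A=\KLR$ holds only for
computable $A$. Relativized, his theorem distinguishes two oracles when one
is strictly Turing below the other. It does not apply to Turing incomparable
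oracles in the same LR degree. We show that the whole Turing degree can
always be recovered.

\begin{theorem}\label{thm:main}
For all sets $A$ and $B$, we have $\KLR^A=\KLR^B$ if and only if
$A\equiv_TB$.
\end{theorem}

Theorem~\ref{thm:main} follows from a statement about a single inclusion. A
set has \emph{DNC degree} if it computes a function $f$ such that
$f(e)\ne\varphi_e(e)$ whenever $\varphi_e(e)$ is defined.

\begin{theorem}\label{thm:incl}
Suppose that $B\le_{LR}A$, or that $B$ does not have DNC degree. Then
$\KLR^B\subseteq\KLR^A$ if and only if $A\le_TB$. More precisely, if
$A\not\le_TB$, then there are $X\in\KLR^B$ and an $A$-computable partition of
$\N$ into infinite sets $Z_0,Z_1$ such that neither of the subsequences
$X\res Z_0$ and $X\res Z_1$ is ML-random relative to $A$.
\end{theorem}

\begin{corollary}\label{cor:ce}
For c.e.\ sets $A$ and $B$, we have $\KLR^B\subseteq\KLR^A$ if and only if
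$A\le_TB$.
\end{corollary}

The case $B=\emptyset$ of the equivalence in Theorem~\ref{thm:incl} is the
theorem of \cite{KH} just quoted. The hypothesis on $B$ cannot be omitted
(Section~\ref{sec:why}).

The second result is about bases. A set $B$ is a \emph{base} for $\mathcal R$
if $B\le_TX$ for some $X\in\mathcal R^B$. Hirschfeldt, Nies and Stephan
\cite{HNS} proved that the bases for ML-randomness are the $K$-trivial sets.
They also proved that every $\Delta^0_2$ set that does not have DNC degree is
a base for computable randomness, and that no set of PA degree is. The bases
for KL-randomness lie between these two classes. Among the c.e.\ sets they
turn out to agree with the larger one.

\begin{theorem}\label{thm:base}
If $B$ does not have DNC degree, then every set is computable from some
member of $\KLR^B$. In particular $B$ is a base for KL-randomness. A c.e.\
set is a base for KL-randomness if and only if it is Turing incomplete.
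\end{theorem}

The third result replaces betting by selection. Let
$\KLS^A\subseteq\MWC^A\subseteq\ChS^A$ be the classes of KL-stochastic,
Mises--Wald--Church stochastic and Church stochastic sequences relative to
$A$; the definitions are recalled in Section~\ref{sec:stoch}. Here no
hypothesis on the oracles is needed.

\begin{theorem}\label{thm:stoch}
Let $\mathcal S$ be one of $\KLS$, $\MWC$ and $\ChS$. For all sets $A$ and
$B$,
\[
\mathcal S^B\subseteq\mathcal S^A\iff\KLS^B\subseteq\ChS^A\iff A\le_TB .
\]
In particular $\mathcal S^A=\mathcal S$ if and only if $A$ is computable.
\end{theorem}

\subsection*{Idea of the proof of Theorem~\ref{thm:incl}}
Liu and Meng \cite{LM}, building on Petrovi\'c \cite{Pe}, make a sequence
non-ML-random by imposing constraints with short descriptions on infinitely
many finite blocks. The blocks are taken from \emph{pools} of positions. With
high probability a given strategy either reads a pool completely or leaves so
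much of it unread that the constraint cannot be seen, and which of the two
happens does not depend on the stage. To separate base $2$ from base $4$,
Kjos-Hanssen \cite{KH} lets the blocks alternate between the even and the odd
positions and applies the splitting theorem of \cite{MMNRS}. This is possible
because base-$4$ strategies treat the two sides alike.

We alternate in the same way, but against all $B$-computable strategies, and
the two sides are given by the Hadamard codes of the initial segments of $A$.
The pools have to be found by $B$, which does not know the splitting. We
therefore choose them to nearly maximize the probability of being read. Then
passing to a large subset hardly changes the behaviour of a strategy,
whichever subset is taken (Lemma~\ref{lem:pool}). By Parseval's identity, all
but a bounded number of candidates for an initial segment of $A$ split such a
pool into two large parts. If $A$ were always among the exceptions, $B$ would
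compute it. So blocks are available on both sides, and the hypothesis on $B$
gives them short descriptions relative to $A$.

The proof of the lowness theorem in \cite{KH} goes a different way: it bounds
running times by an $A$-computable function that no computable function
dominates. We need no such function. We also control capital by a potential
function, in place of the wager estimates of \cite{LM}, and we give the
construction in full.

\section{Strategies and blocks}\label{sec:bet}

Let $\lambda$ be the uniform measure on $\cant$. A \emph{cylinder} is a set
obtained by fixing the bits at finitely many positions. A \emph{block} is a
nonempty clopen set $E$ together with a finite set of positions, its
\emph{support}, whose bits determine membership in $E$. Blocks are finite
objects, so we may speak of the prefix-free complexity $K^A(E)$.

A \emph{$B$-strategy} is a pair of total $B$-computable functions
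$\pi\colon\str\to\N$ and $d\colon\str\to\mathbb Q_{\ge0}$ such that
$\pi(u)\ne\pi(v)$ whenever $u$ is a proper prefix of $v$, and
\[
d(\epsilon)=1,\qquad d(v0)+d(v1)=2d(v).
\]
Its run on $X$ is given by $v_0=\epsilon$ and $v_{t+1}=v_tX(\pi(v_t))$. We
have $X\in\KLR^B$ if $\sup_td(v_t)<\infty$ for every $B$-strategy. Allowing
partial strategies or real-valued capital does not change this class; see
\cite{Merkle} and \cite[Lemma 2]{LM}. With $\CR$ denoting computable
randomness, $\MLR^B\subseteq\KLR^B\subseteq\CR^B$.

For a fixed strategy let $\cF_t$ be the finite algebra of subsets of $\cant$
generated by $v_t$, and let $\cF_\infty$ be the $\sigma$-algebra generated by
all $\cF_t$. Each atom of $\cF_t$ is a cylinder that fixes the $t$ positions
read so far. Under $\lambda$ the capital $d(v_t)$ is a martingale for
$(\cF_t)$. Note that the positions of the first $t+1$ queries are already
determined by $v_t$.

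\section{The splitting theorem and LR-reducibility}\label{sec:split}

We use the following theorem of Merkle, Miller, Nies, Reimann and Stephan in
relativized form.

\begin{theorem}[{\cite[Theorem 12]{MMNRS}}]\label{thm:split}
Let $Z_0,Z_1$ be an $A$-computable partition of $\N$ into infinite sets. If
$X\in\KLR^A$, then $X\res Z_0\in\MLR^A$ or $X\res Z_1\in\MLR^A$.
\end{theorem}

It yields a short proof of the next lemma, whose case $A=\emptyset$ is due to
Nies \cite{N05}. The argument about tails is Ku\v cera's \cite{Ku}.

\begin{lemma}\label{lem:LR}
If $\MLR^A\subseteq\KLR^B$, then $B\le_{LR}A$.
\end{lemma}

\begin{proof}
Suppose that $Y\in\MLR^A\setminus\MLR^B$. Let $P\subseteq\MLR^A$ be a nonempty
$\Pi^0_1(A)$ class, and write $X=X_0\oplus X_1$. We claim that for each
$c\in\{0,1\}$ the $G_\delta$ set $\{X\in P:X_c\notin\MLR^B\}$ is dense in
$P$. By the Baire category theorem some $X$ then lies in both sets. It is in
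$\MLR^A$, and it is not in $\KLR^B$ by Theorem~\ref{thm:split}.

Let $\sigma$ be a string of even length with an extension in $P$. The
$\Pi^0_1(A)$ class $P_\sigma=\{X:\sigma X\in P\}$ has a member in $\MLR^A$, so
it has positive measure. Its complement is generated by a prefix-free
$A$-c.e.\ set $\Gamma$ of strings of even length. The concatenations of $n$
strings from $\Gamma$ generate an open set of measure
$(1-\lambda(P_\sigma))^n$. By van Lambalgen's theorem (see \cite{N09}) there
is $W\in\MLR^A$ with $W_c=Y$, and $W$ cannot lie in all these open sets.
Deleting the longest prefix of $W$ that is such a concatenation leaves a
sequence $W'\in P_\sigma$. Then $\sigma W'\in P$, and $(\sigma W')_c$ has a
tail in common with $Y$, so it is not in $\MLR^B$.
\end{proof}

\section{Pools that can be thinned}\label{sec:pools}

In this section and the next, $B$ is an arbitrary oracle. Fix a list
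$(\pi_i,d_i)_{i\ge1}$ of all $B$-strategies, not necessarily effective, and
write $\cF^i_t$ for the algebras of the $i$th one. We identify positions with
binary strings in length-lexicographic order and call $\{0,1\}^n$ the $n$th
\emph{level}. Every position on level $n$ is at least $n$.

\begin{definition}
Let $0<\delta\le1$. A \emph{$\delta$-cell} on level $n$ is a set
$T\subseteq\{0,1\}^n$ with $|T|\ge\delta2^n$. A \emph{$(\delta,m)$-row} is a
set of $m$ $\delta$-cells on distinct levels, all of which are at least $m$.
An \emph{$(N,\delta,m)$-pool} consists of $N$ $(\delta,2m)$-rows, no two of
which share a level. A \emph{thinning} of the pool is obtained by choosing
$m$ cells from each row and replacing each chosen cell $T$ by a subset with
at least $|T|/3$ elements.
\end{definition}

Thus a thinning is a family of $Nm$ pairwise disjoint nonempty sets of
positions. For any finite family $\cC$ of finite sets of positions, let
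$u_i(\cC,t)$ be the number of members of $\cC$ that $\pi_i$ has not read
completely in its first $t$ queries. This is a function of the input $X$. Put
\[
u_i(\cC)=\lim_tu_i(\cC,t),\qquad O_i(\cC,t)=\{u_i(\cC,t)=0\},\qquad
O_i(\cC)=\{u_i(\cC)=0\}.
\]
The clopen sets $O_i(\cC,t)$ increase to $O_i(\cC)$.

\begin{lemma}[pools]\label{lem:pool}
There are sets $H_i\in\cF^i_\infty$ with the following property. For all
$\ell\ge1$ and rational $\eta>0$ there are integers $N,k\ge1$, a rational
$\delta>0$, and a $B$-computable procedure that on each input $m\ge k$ outputs
an $(N,\delta,m)$-pool and a number $V\ge m$ such that, for every thinning
$\cC$ of the pool and every $i\le\ell$,
\begin{align}
\lambda\bigl(H_i\setminus O_i(\cC,V)\bigr)&<\eta,\label{eq:read}\\
\lambda\bigl(\{u_i(\cC)<m/(2k)\}\setminus H_i\bigr)&<\eta.\label{eq:miss}
\end{align}
\end{lemma}

The lemma is modelled on \cite[Lemma 3]{LM}. From its proof we take the
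definition of $H_i$ by a weak limit and the use of a nearly maximal query
probability. The additional requirements here are that all thinnings be
covered and that $N$ and $\delta$ be independent of $m$.

\begin{proof}
\emph{The sets $H_i$.} Let $\cK$ be the space of sequences $h=(h_i)_{i\ge1}$
in which $h_i\in L^2(\lambda)$ is $\cF^i_\infty$-measurable and
$0\le h_i\le1$. With the product of the weak topologies, $\cK$ is compact and
metrizable, and
\[
p(h)=\sum_{i\ge1}2^{-i}\int h_i\,d\lambda
\]
is continuous. A row $R$ determines the point
$h^R=(\one_{O_i(R)})_{i\ge1}$ of $\cK$. Let $p_{\delta,m}$ be the supremum of
$p(h^R)$ over all $(\delta,m)$-rows $R$. A $k$-element subset of a
$(\delta,m)$-row is a $(\delta,k)$-row, and it is read whenever the whole row
is. So $p_{\delta,m}$ is non-increasing in $m$. It is also non-increasing in
$\delta$. Put
\[
p_\delta=\lim_mp_{\delta,m},\qquad
p^*=\sup_\delta p_\delta=\lim_{\delta\to0}p_\delta .
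\]
By compactness, for each $s\ge1$ there is $g^s\in\cK$ with $p(g^s)=p_{1/s}$
that is the limit of a sequence of points $h^R$, where $R$ is a $(1/s,m)$-row
and $m\to\infty$. Let $g$ be the limit of a subsequence of $(g^s)$. Then
$p(g)=p^*$. Fix $\cF^i_\infty$-measurable versions of the $g_i$ with values in
$[0,1]$, and let $H_i=\{g_i=1\}$.

\emph{The parameters.} Given $\ell$ and $\eta$, choose $N$ and clopen sets
$H_i'$ such that
\[
\int(g_i^N-\one_{H_i})\,d\lambda<\eta/4,\qquad
\lambda(H_i\triangle H_i')<\eta/4\qquad(i\le\ell),
\]
where $g_i^N$ is the $N$th power of $g_i$. Let
$\varepsilon=\eta/(N2^{\ell+4})$. Choose a rational $b$ with
$p^*-\varepsilon<b<p^*$, and $L\ge\ell$ with
$\sum_{i\le L}2^{-i}\int g_i\,d\lambda>b$. Consider the following conditions
on a tuple $(h^{(1)},\dots,h^{(N)})\in\cK^N$:
\begin{equation}\label{eq:tests}
\int\Bigl|\one_{H_i'}-\prod_{q\le N}h^{(q)}_i\Bigr|\,d\lambda<\frac\eta2
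\quad(i\le\ell),\qquad
\sum_{i\le L}2^{-i}\int h^{(q)}_i\,d\lambda>b\quad(q\le N).
\end{equation}
They hold for $(g,\dots,g)$. Since
$|\one_{H'}-\phi|=\one_{H'}+(1-2\cdot\one_{H'})\phi$ for $0\le\phi\le1$, every
left-hand side is continuous in each entry $h^{(q)}$ when the other entries
are fixed. We may therefore replace the entries, one at a time, by points
$g^{s_1},\dots,g^{s_N}$ while preserving \eqref{eq:tests}. Let
$\delta=1/\max_qs_q$, and choose $k$ with
\begin{equation}\label{eq:k}
p_{\delta/3,k}<p^*+\varepsilon .
\end{equation}

\emph{The procedure.} On input $m\ge k$, search for a number $V\ge m$ and
for $(\delta,m_q)$-rows $R_q$, $q\le N$, with $m_q\ge2m$ and no shared levels,
such that \eqref{eq:tests} holds with $h^{(q)}_i=\one_{O_i(R_q,V)}$. This
condition involves only the first $L$ strategies and is decidable in $B$.
Output $V$ and the first $2m$ cells of each row.

To see that the search halts, start from $(g^{s_1},\dots,g^{s_N})$ and again
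replace the entries one at a time, now by points $h^{R_q}$. Here $m_q$ can be
taken arbitrarily large, in particular above $2m$ and above all levels used
by $R_1,\dots,R_{q-1}$. Since $O_i(R_q,V)$ increases to $O_i(R_q)$, these rows
pass the test for all large $V$.

\emph{The estimates.} Let $R_1,\dots,R_N,V$ be the result of the search, let
$\cC$ be a thinning of the output, and fix $i\le\ell$. By \eqref{eq:tests},
the set $O=\bigcap_qO_i(R_q,V)$ satisfies $\lambda(O\triangle H_i)<3\eta/4$.
As $O\subseteq O_i(\cC,V)$, this gives \eqref{eq:read}.

Let $\cC_q$ consist of the $m$ members of $\cC$ that come from $R_q$, and let
$\cD\subseteq\cC_q$ have $k$ elements. Then $\cD$ is a $(\delta/3,k)$-row, and
$O_a(\cD)\supseteq O_a(R_q,V)$ for every $a$. By \eqref{eq:tests} and
\eqref{eq:k},
\[
\sum_{a\le L}2^{-a}\lambda\bigl(O_a(\cD)\setminus O_a(R_q,V)\bigr)
\le p(h^{\cD})-b<2\varepsilon .
\]
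In particular $\lambda(O_i(\cD)\setminus O_i(R_q,V))<2^{\ell+1}\varepsilon$.
Now choose $\cD$ uniformly at random, so that each member of $\cC_q$ belongs
to it with probability $k/m$. If $X$ lies in $F=\{u_i(\cC)<m/(2k)\}$, then
$X\in O_i(\cD)$ with probability at least $\frac12$. Averaging over $\cD$
gives $\lambda(F\setminus O_i(R_q,V))<2^{\ell+2}\varepsilon$, and summing over
$q$ gives $\lambda(F\setminus O)<\eta/4$. This proves \eqref{eq:miss}.
\end{proof}

\section{The stage construction}\label{sec:stage}

Fix the sets $H_i$ of Lemma~\ref{lem:pool}, and put $e_j=2^{-j-4}$, so that
$\sum_{j\ge1}e_j=\frac1{16}$.

\subsection*{Histories and their potential}
A \emph{history} of length $j\ge0$ consists of blocks $E_1,\dots,E_j$ with
pairwise disjoint supports $S_1,\dots,S_j$ and of \emph{horizons}
$0=V_0\le V_1\le\dots\le V_j$. For $1\le i\le j+1$ let
\[
w_i=\frac1{\lambda(E_1\cap\dots\cap E_{i-1})},\qquad
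Q_{ij}=\lambda(\,\cdot\mid E_i\cap\dots\cap E_j),
\]
where an empty intersection is $\cant$, and let $P_j=Q_{1j}$. We also use the
following notation.
\begin{itemize}
\item $U_i$ is the open set of inputs on which the capital of the $i$th
strategy is at some time at least $w_i/e_i$. It does not change when the
history is extended.
\item $M_{i,t}$ is the martingale $(e_i/w_i)\,d_i(v_t)$, stopped at the first
time it is at least $1$.
\item $C_{ij}\in\cF^i_{V_j}$ is the set of inputs on which, for each $a$ with
$i\le a\le j$, the rule $\pi_i$ reads all of $S_a$ in its first $V_a$ queries.
\end{itemize}
Define
\[
\Psi_{ij}=\int_{C_{ij}}M_{i,V_j}\,dQ_{ij}
+Q_{ij}\bigl((U_i\cup H_i)\setminus C_{ij}\bigr),\qquad
\Psi_j=\sum_{i\le j}w_i\Psi_{ij}.
\]
Note that $w_{j+1}\Psi_{j+1,j}=e_{j+1}$. The history is \emph{safe} if
$\Psi_j\le3(e_1+\dots+e_j)$. The empty history is safe.

The set $H_i$ occurs in $\Psi_{ij}$ for the following reason. A run that has
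left an old block unfinished, but is going to read the future blocks, may be
able to profit from the old constraint. The potential counts every such run
as lost.

Let $t'\ge t\ge V_j$, and let $F\in\cF^i_t$ be a subset of $C_{ij}$. Then
\begin{equation}\label{eq:fair}
\int_FM_{i,t'}\,dQ_{ij}=\int_FM_{i,t}\,dQ_{ij}\ \ge\ Q_{ij}(U_i\cap F).
\end{equation}
Indeed, an atom of $\cF^i_t$ inside $C_{ij}$ fixes all positions of
$S_i\cup\dots\cup S_j$, so on that atom $Q_{ij}$ is a constant multiple of
$\lambda$. This gives the equality. The inequality follows from Fatou's lemma,
because $\liminf_{t'}M_{i,t'}\ge1$ on $U_i$.

\begin{lemma}\label{lem:safe}
For a safe history of length $j$ we have $P_j(U_1\cup\dots\cup U_j)<\frac14$.
\end{lemma}

\begin{proof}
The blocks are independent, so $P_j\le w_iQ_{ij}$. By \eqref{eq:fair} with
$F=C_{ij}$ and $t=V_j$ we have $Q_{ij}(U_i)\le\Psi_{ij}$. Hence the probability
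is at most $\Psi_j<\frac3{16}$.
\end{proof}

\subsection*{Adding a block}
Our constraints are fibres of an approximately resilient function, a notion
that goes back to \cite{CGH}.

\begin{lemma}\label{lem:ext}
From $N,k,r,m_0\ge1$ and a rational $\eta>0$ one can compute $m\ge m_0$ and a
function $f\colon\{0,1\}^{Nm}\to\{0,1\}^r$ with the following property. Every
fibre of $f$ has density in $(0,2^{1-r}]$, and its density in any subcube with
at least $m/(2k)$ free coordinates is at most $1+\eta$ times as large.
\end{lemma}

\begin{proof}
Take $0<\gamma<1$ with $(1+\gamma)/(1-\gamma)\le1+\eta$, and choose $f$
uniformly at random. By Hoeffding's inequality, the probability that some
fibre has density outside $[(1-\gamma)2^{-r},(1+\gamma)2^{-r}]$ in some such
subcube, the whole cube included, is at most
\[
2^{r+1}\,3^{Nm}\exp\bigl(-2\gamma^24^{-r}2^{m/(2k)}\bigr).
\]
This tends to $0$ as $m\to\infty$, so an exhaustive search finds $m$ and $f$.
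\end{proof}

\begin{proposition}[one stage]\label{prop:stage}
Fix a safe history of length $j-1$ and a number $z$. There are $N\ge1$, a
rational $\delta>0$, and a $B$-computable procedure that on each input
$r\ge1$ outputs an $(N,\delta,m)$-pool with $m\ge\max(r,z)$, a number $V$, and,
for every thinning $\cC$ of the pool, a family $\cE(r,\cC)$ of pairwise
disjoint blocks with support $\bigcup\cC$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item each member of $\cE(r,\cC)$ has measure at most $2^{1-r}$, and their
union has measure at least $e_j$;
\item appending any member of $\cE(r,\cC)$ to the history, with horizon $V$,
gives a safe history of length $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta=e_j/(3jw_j)$, and obtain $N,k,\delta$ from Lemma~\ref{lem:pool} with
$\ell=j$. On input $r$, apply Lemma~\ref{lem:ext} with $m_0$ greater than $r$,
$z$, $k$, $V_{j-1}$ and all positions in the earlier supports. This gives $m$
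and $f$. Run the procedure of Lemma~\ref{lem:pool} on $m$ to get the pool and
$V$.

Fix a thinning $\cC=\{T_1,\dots,T_{Nm}\}$, listed by level. For
$y\in\{0,1\}^r$ let
\[
E^y=\Bigl\{X:f\Bigl(\bigoplus_{x\in T_1}X(x),\dots,
\bigoplus_{x\in T_{Nm}}X(x)\Bigr)=y\Bigr\},
\]
where $\bigoplus$ is addition modulo $2$. These blocks partition $\cant$, have
measure at most $2^{1-r}$, and have support disjoint from the earlier
supports. We estimate the potential of the history extended by $E^y$.

Fix $i\le j$ and abbreviate
\[
Q=Q_{i,j-1},\qquad Q^y=Q(\,\cdot\mid E^y),\qquad C=C_{i,j-1},\qquad
O=O_i(\cC,V).
\]
Then $Q(E^y)=\lambda(E^y)$, and in the extended history $Q_{ij}=Q^y$ and
$C_{ij}=C\cap O$. Let $\theta$ be the least $t$ with $u_i(\cC,t)<m/(2k)$, or
$\infty$ if there is none. Note that $O\subseteq\{\theta\le V\}$. Put
\[
\phi_i=\begin{cases}
M_{i,V}&\text{on }C\cap O,\\
1&\text{on }\{\theta\le V\}\setminus(C\cap O),\\
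0&\text{on }\{\theta>V\},
\end{cases}
\qquad
G_i=\{V<\theta<\infty\}\cup\bigl(\{\theta=\infty\}\cap(U_i\cup H_i)\bigr).
\]
Neither depends on $y$, and by the definition of $\Psi_{ij}$,
\begin{equation}\label{eq:new}
\Psi_{ij}\le\int\phi_i\,dQ^y+Q^y(G_i).
\end{equation}

\emph{The second term hardly depends on $y$.} Let $W$ be an atom of $\cF^i_t$
contained in $\{\theta>t\}$. The set $W\cap E_i\cap\dots\cap E_{j-1}$ is a
finite disjoint union of cylinders that fix, within $\bigcup\cC$, exactly the
positions fixed by $W$. Conditioned on one of these cylinders, the vector of
$Nm$ parities is uniform on a subcube with at least $m/(2k)$ free coordinates.
By the choice of $f$ we get $Q(W\cap E^y)\le(1+\eta)\lambda(E^y)Q(W)$, that is,
\[
Q^y(W)\le(1+\eta)Q(W).
\]
The event $\{\theta=t+1\}$ is a union of such atoms, so the same inequality
holds for $\{V<\theta<\infty\}$. It also holds for $F\cap\{\theta>t\}$ if
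$F\in\cF^i_s$ and $t\ge s$. Letting $t\to\infty$ gives it for
$F\cap\{\theta=\infty\}$, and the monotone class theorem extends this to all
$F\in\cF^i_\infty$. Taking $F=U_i\cup H_i$, we conclude that
\begin{equation}\label{eq:blind}
Q^y(G_i)\le Q(G_i)+\eta\qquad\text{for every }y.
\end{equation}

\emph{Comparison with the old potential.} Let
$\Delta=(H_i\setminus O)\cup(\{\theta<\infty\}\setminus H_i)$. By
Lemma~\ref{lem:pool}, $\lambda(\Delta)<2\eta$. We claim that
\begin{equation}\label{eq:point}
\phi_i+\one_{G_i}\le M_{i,V}\one_{C\cap O}+\one_{U_i\cap(C\setminus O)}
+\one_{(U_i\cup H_i)\setminus C}+\one_\Delta .
\end{equation}
On $C\cap O$ the left side equals $M_{i,V}$, and elsewhere it is at most $1$.
So it suffices to consider $X\notin(C\cap O)\cup\Delta$. If $X\in H_i$, then
$X\in O$, hence $X\notin C$, and the third term is $1$. If $X\notin H_i$, then
$\theta=\infty$. In that case $X\notin O$ and the left side is
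$\one_{U_i}(X)$, which is the sum of the second and third terms. This proves
\eqref{eq:point}.

Integrate \eqref{eq:point} with respect to $Q$. By \eqref{eq:fair} for the old
history, applied first to $C\setminus O$ and then to $C$, the first two terms
contribute at most $\int_CM_{i,V}\,dQ=\int_CM_{i,V_{j-1}}\,dQ$. Since
$w_iQ\le w_j\lambda$, we obtain
\begin{equation}\label{eq:old}
w_i\Bigl(\int\phi_i\,dQ+Q(G_i)\Bigr)\le w_i\Psi_{i,j-1}+2w_j\eta .
\end{equation}

\emph{The choice of $y$.} As with the syndromes of \cite{LM}, we choose $y$ by
averaging a quantity that is determined at the horizon. Let
\[
\psi(y)=\sum_{i\le j}w_i\int\phi_i\,dQ_{i,j-1}(\,\cdot\mid E^y),\qquad
\bar\psi=\sum_y\lambda(E^y)\psi(y)=\sum_{i\le j}w_i\int\phi_i\,dQ_{i,j-1}.
\]
Each $\phi_i$ is a $B$-computable rational-valued function of the first $V$
answers. So these numbers are non-negative rationals that $B$ can compute from
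$r$ and $\cC$. Let $\cE(r,\cC)$ consist of the $E^y$ with
$\psi(y)\le\bar\psi+e_j$.

Summing \eqref{eq:old} over $i\le j$ and using $w_j\Psi_{j,j-1}=e_j$ gives
\begin{equation}\label{eq:sum}
\bar\psi+\sum_{i\le j}w_iQ_{i,j-1}(G_i)\le\Psi_{j-1}+e_j+2jw_j\eta .
\end{equation}
For $E^y\in\cE(r,\cC)$, it follows from \eqref{eq:new}, \eqref{eq:blind},
\eqref{eq:sum} and $w_i\le w_j$ that
\[
\Psi_j\le\Psi_{j-1}+2e_j+3jw_j\eta=\Psi_{j-1}+3e_j .
\]
This is (b). By \eqref{eq:sum} we also have $\bar\psi+e_j<1$. Markov's
inequality now shows that the members of $\cE(r,\cC)$ have total measure at
least $e_j/(\bar\psi+e_j)\ge e_j$, which completes (a).
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:incl}}\label{sec:proof}

If $A\le_TB$, then every $A$-strategy is a $B$-strategy, so
$\KLR^B\subseteq\KLR^A$. Until the end of the proof of Theorem~\ref{thm:incl},
assume that $A\not\le_TB$, and that $B\le_{LR}A$ or $B$ does not have DNC
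degree.

\subsection*{Short descriptions}

\begin{lemma}\label{lem:short}
For every total $B$-computable function $\Theta$ there is an infinite
$B$-c.e.\ set $I$ such that $K^A(\Theta(r))\le2\log_2r+O(1)$ for $r\in I$.
\end{lemma}

\begin{proof}
By a theorem of Kjos-Hanssen, Miller and Solomon \cite{KMS}, $B\le_{LR}A$
implies that $K^A(x)\le K^B(x)+O(1)$ for all $x$. In this case all $r\ge1$
will do. If $B$ does not have DNC degree, let
$I=\{r\ge1:\varphi_r(r){\downarrow}=\Theta(r)\}$. This set is $B$-c.e., and it
is infinite because otherwise a finite variant of $\Theta$ would be a DNC
function. For $r\in I$ we have $K^A(\Theta(r))\le K(r)+O(1)$.
\end{proof}

\subsection*{The Hadamard splitting}
For strings $x,\alpha$ of the same length let $\langle x,\alpha\rangle$ be
their inner product modulo $2$. Recall that positions are strings, and put
\[
Z_c=\bigl\{x:\langle x,A\res|x|\rangle=c\bigr\}\qquad(c=0,1).
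\]
Say that \emph{$A$ splits} a pool if, for each $c$, the pool has a thinning all
of whose members are subsets of $Z_c$.

\begin{lemma}\label{lem:had}
Fix $N$ and $\delta$. Suppose that $B$ computes from each $r\ge1$ an
$(N,\delta,m)$-pool with $m\ge r$, and let $I$ be an infinite $B$-c.e.\ set.
Then $A$ splits the $r$th pool for infinitely many $r\in I$.
\end{lemma}

\begin{proof}
We combine the usual list-size bound for the Hadamard code (cf.\ \cite{GL})
with the argument about trees of bounded width familiar from \cite{Ch}. Let $T$
be a $\delta$-cell on level $n$. Call $\alpha\in\{0,1\}^n$ \emph{bad for $T$} if
one of the two sets $\{x\in T:\langle x,\alpha\rangle=c\}$ has fewer than
$|T|/3$ elements. For such $\alpha$ we have
$|\sum_{x\in T}(-1)^{\langle x,\alpha\rangle}|>|T|/3$. By Parseval's identity,
\[
\sum_{\alpha\in\{0,1\}^n}\Bigl(\sum_{x\in T}(-1)^{\langle x,\alpha\rangle}\Bigr)^2
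=2^n|T|,
\]
so at most $9/\delta$ strings are bad for $T$.

All levels of the $r$th pool are at least $r$. Let $\Lambda_r$ be the set of
$\beta\in\{0,1\}^r$ such that, in some row of this pool, more than $m$ of the
$2m$ cells have a bad string that extends $\beta$. Then $B$ computes
$\Lambda_r$ from $r$, and counting pairs $(T,\beta)$ in each row gives
$|\Lambda_r|\le18N/\delta$. If $A\res r\notin\Lambda_r$, then each row has at
least $m$ cells $T$ with $|T\cap Z_c|\ge|T|/3$ for both $c$, so $A$ splits the
pool.

If the lemma failed, then for some $r_0$ the set $A$ would belong to
\[
\{Y:\ Y\res r\in\Lambda_r\text{ for all }r\in I\text{ with }r\ge r_0\}.
\]
This is a $\Pi^0_1(B)$ class, and it has at most $18N/\delta$ members because
$I$ is infinite. Its members are isolated and hence $B$-computable, contrary to
$A\not\le_TB$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:incl}}
We build an infinite history, all of whose finite initial parts are safe, such
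that
\begin{equation}\label{eq:goal}
S_j\subseteq Z_{j\bmod2}\qquad\text{and}\qquad
\lambda(E_j)\le2^{-K^A(E_j)-j}\qquad(j\ge1).
\end{equation}
At stage $j$ apply Proposition~\ref{prop:stage}, with $z=0$, to the history
built so far. Let $\Theta(r)$ be the entire output of its procedure on input
$r$, including the families $\cE(r,\cC)$ for all thinnings $\cC$. Take $I$ from
Lemma~\ref{lem:short}. By Lemma~\ref{lem:had}, $A$ splits the $r$th pool for
infinitely many $r\in I$. For such $r$ let $\cC$ be the first thinning with
$\bigcup\cC\subseteq Z_{j\bmod2}$, and let $E$ be the first member of
$\cE(r,\cC)$. Given $\Theta(r)$, the oracle $A$ can find $E$ without using $B$.
Hence
\[
K^A(E)\le2\log_2r+O(1),\qquad\lambda(E)\le2^{1-r},
\]
where the constant depends on the stage but not on $r$. If $r$ is large enough,
then $E_j=E$ satisfies \eqref{eq:goal}. We append it with the horizon given by
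the proposition.

By Lemma~\ref{lem:safe} the closed sets
$(E_1\cap\dots\cap E_j)\setminus(U_1\cup\dots\cup U_j)$ are nonempty. They
decrease, so they have a common element $X$. Since $X$ lies in no $U_i$, we
have $X\in\KLR^B$.

Each $Z_c$ contains infinitely many disjoint nonempty supports and is therefore
infinite. Let $\mathcal V^c_n$ be the union of all blocks $E$ with support in
$Z_c$ and $\lambda(E)\le2^{-K^A(E)-n}$. These sets are uniformly
$\Sigma^0_1(A)$, and $\lambda(\mathcal V^c_n)\le2^{-n}$ by Kraft's inequality.
They depend only on the positions in $Z_c$, so renumbering these positions
turns them into an ML-test relative to $A$ for the subsequence on $Z_c$. By
\eqref{eq:goal}, $X\in\mathcal V^c_n$ for all $c$ and $n$. Thus neither
$X\res Z_0$ nor $X\res Z_1$ is in $\MLR^A$, and $X\notin\KLR^A$ by
Theorem~\ref{thm:split}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\KLR^A=\KLR^B$. Then $\MLR^A\subseteq\KLR^B$, so $B\le_{LR}A$ by
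Lemma~\ref{lem:LR}. Since $\KLR^B\subseteq\KLR^A$, Theorem~\ref{thm:incl} gives
$A\le_TB$. By symmetry $B\le_TA$. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ce}]
If $B$ is Turing complete, both sides hold. Otherwise $B$ does not have DNC
degree, by Arslanov's completeness criterion (see \cite[Section 4.1]{N09}), and
Theorem~\ref{thm:incl} applies.
\end{proof}

\section{Why a hypothesis on \texorpdfstring{$B$}{B} is needed}\label{sec:why}

Let $A$ be non-computable with $\MLR^A=\MLR$ \cite{KT}. By the cone avoidance
basis theorem \cite{JS} there is a set $B$ of PA degree with $A\not\le_TB$.
Every set $B$ of PA degree satisfies $\CR^B\subseteq\MLR$; see \cite{FSY}. Hence
\[
\KLR^B\subseteq\CR^B\subseteq\MLR=\MLR^A\subseteq\KLR^A .
\]
So a single inclusion does not imply Turing reducibility for arbitrary oracles,
although two opposite inclusions imply Turing equivalence.

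Sections~\ref{sec:pools} and~\ref{sec:stage} and Lemma~\ref{lem:had} all apply
to this pair, and they provide blocks on both sides of the splitting. The step
that fails is Lemma~\ref{lem:short}: the blocks that can be hidden from $B$ are
too expensive for $A$ to describe. In general, Lemma~\ref{lem:LR} and
Theorem~\ref{thm:incl} show that if $\KLR^B\subseteq\KLR^A$ and $A\not\le_TB$,
then $A<_{LR}B$ and $B$ has DNC degree.

\section{Bases}\label{sec:base}

We prove Theorem~\ref{thm:base}. Let $B$ not have DNC degree and let
$Y\in\cant$. Proposition~\ref{prop:stage} offers many blocks at each stage, and
we use this freedom to code one bit of $Y$.

\subsection*{Labels}
Let $r_j$ be least with $2^{3-r_j}\le e_j^2/2$. For each pair $(j,z)$ we define,
uniformly and without an oracle, an enumeration of pairwise disjoint clopen
sets with labels. It maintains a clopen set $D$, initially empty, and runs the
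computations $\varphi_r(r)$, $r\ge r_j$, in parallel. Suppose that
$\varphi_r(r)$ halts and outputs a family of pairwise disjoint blocks with
supports in $[z,\infty)$, each of measure at most $2^{1-r}$, and of total
measure at least $e_j$. Then the enumeration does the following.
\begin{enumerate}[label=\arabic*.]
\item Take the first two members $F_0,F_1$ of the family with
$\lambda(D\mid F_b)\le e_j$.
\item Take the least $z'>z$ above the supports of all blocks taken so far.
\item For $b=0,1$, enumerate $F_b\setminus D$ with label $(b,z')$.
\item Replace $D$ by $D\cup F_0\cup F_1$.
\end{enumerate}
Step 1 is always possible. Indeed,
$\lambda(D)\le\sum_{r\ge r_j}2^{2-r}\le e_j^2/2$ at all times, so the members
$F$ with $\lambda(D\mid F)>e_j$ have total measure at most $e_j/2$. The others
have total measure at least $e_j/2>2^{1-r}$, so there are at least two of them.

\subsection*{Proof of Theorem~\ref{thm:base}}
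Let $z_1=0$. At stage $j$ apply Proposition~\ref{prop:stage} to the current
history and $z_j$, and let $\Theta(r)$ be the code of $\cE(r,\cC)$ for the first
thinning $\cC$ of the $r$th pool. Since $B$ does not have DNC degree,
$\Theta(r)=\varphi_r(r)$ for some $r\ge r_j$. The enumeration for $(j,z_j)$
eventually processes this output. Let $D_j$ be the value of $D$ just before it
does, and let $F_0,F_1,z'$ be its choices. Put $E_j=F_{Y(j-1)}$ and
$z_{j+1}=z'$, and append $E_j$ with the horizon given by the proposition. The
history remains safe.

Both $D_j$ and $E_j$ depend only on positions in $[z_j,z_{j+1})$. Hence
$P_n(D_j)=\lambda(D_j\mid E_j)\le e_j$ for $j\le n$, and by Lemma~\ref{lem:safe},
\[
P_n\Bigl(\bigcup_{j\le n}(U_j\cup D_j)\Bigr)<\frac14+\frac1{16}.
\]
By compactness some $X$ lies in $E_j\setminus(U_j\cup D_j)$ for every $j$. Then
$X\in\KLR^B$. Given $z_j$, the oracle $X$ can run the enumeration for $(j,z_j)$
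until a set containing $X$ appears. The enumerated sets are disjoint, so this
set is $E_j\setminus D_j$, and its label is $(Y(j-1),z_{j+1})$. Therefore
$Y\le_TX$. Taking $Y=B$ shows that $B$ is a base.

An incomplete c.e.\ set does not have DNC degree, so it is a base for
KL-randomness. A complete one has PA degree, so by \cite{HNS} it is not even a
base for computable randomness. \qed

\section{Stochasticity}\label{sec:stoch}

A \emph{selection rule} uses the bits read so far to choose an unread position
and to decide, before reading it, whether its bit is selected. A sequence is in
$\KLS^A$ if every partial $A$-computable rule that selects infinitely many of its
bits selects ones with limiting frequency $\frac12$. Restricting to rules that
read all positions in increasing order defines $\MWC^A$, and restricting further
to total rules defines $\ChS^A$. We use two known theorems in relativized form.

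\begin{fact}\label{fact:known}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{f:pr} If $A\not\le_TB$, then there is $G\ge_TB$ with
$G'\le_TA\oplus G$ \cite{PR}.
\item\label{f:shen} Let $(p_n)$ be a $G$-computable sequence of rationals in
$(0,1)$ with limit $\frac12$, and let $\nu$ be the product measure under which
the $n$th bit is $1$ with probability $p_n$. Every sequence that is ML-random for
$\nu$ relative to $G$ is in $\KLS^G$ \cite{vL,Shen}; see also \cite{Merkle}.
\end{enumerate}
\end{fact}

The proof below codes $G$ into slowly vanishing biases, a device that Lutz and
Schweizer \cite{LS} used to code arbitrary sets into KL-stochastic sequences. As
in \cite{BD}, each selection is postponed until the relevant computation has
halted.

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
Clearly $A\le_TB$ implies $\mathcal S^B\subseteq\mathcal S^A$, and this implies
$\KLS^B\subseteq\ChS^A$. Suppose that $A\not\le_TB$, and take $G$ from
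Fact~\ref{fact:known}\ref{f:pr}. We construct
$X=W\oplus Y\in\KLS^G\setminus\ChS^A$. This suffices because
$\KLS^G\subseteq\KLS^B$.

\emph{Coding $G$.} Cut $\N$ into consecutive intervals $J_0,J_1,\dots$ with
$|J_k|=(k+4)^3$. Let $\mu$ be the product measure under which each bit in $J_k$
equals $G(k)$ with probability $\frac12+\frac1{k+4}$. Call $W$ \emph{correct} if,
for every $k$, more than half of its bits in $J_k$ equal $G(k)$. By Hoeffding's
inequality the incorrect sequences have $\mu$-measure at most
$\sum_k\exp(-2(k+4))<1$.

\emph{Positions that can be set to $1$.} Let $P\subseteq\MLR^G$ be a $\Pi^0_1(G)$
class with $\lambda(P)\ge\frac13$. For finite $F\subset\N$ let $P_F$ consist of the
members of $P$ that equal $1$ on $F$, and call $F$ \emph{viable} if
$\lambda(P_F)\ge3^{-|F|-1}$. Approximating $P_F$ by clopen sets shows that
$\lambda(P_{F\cup\{n\}})\to\lambda(P_F)/2$ as $n\to\infty$. So for viable $F$ there
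is a least number $t=t(F)$ such that
\[
\lambda(P_{F\cup\{n\}})\ge3^{-|F|-2}\qquad\text{for all }n\ge t.
\]
This condition is $\Pi^0_1(G)$ in $F$ and $t$. Since $G'\le_TA\oplus G$, there is a
Turing functional $\Phi$ with $\Phi^{A\oplus G}(F)=t(F)$ for all viable $F$.

\emph{The rule.} The rule reads $W\oplus Y$ from left to right and selects no even
position. When it reaches position $2n+1$, it has seen $W(0),\dots,W(n)$. Let
$\gamma$ be the string of majority bits of $W$ on the intervals
$J_k\subseteq[0,n]$, with ties counted as $0$. Let $F$ be the set of $n'<n$ such
that $2n'+1$ was selected. The rule selects $2n+1$ if $\Phi^{A\oplus\gamma}(F)$
halts within $n$ steps, without querying $\gamma$ beyond its length, and has value
at most $n$. This rule is total and $A$-computable.

If $W$ is correct, then $\gamma$ is always a prefix of $G$. So the set $F_\infty$
of all $n$ such that $2n+1$ is selected is the same for all correct $W$ and all
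$Y$. By induction, each set $F$ that occurs in the run is viable, and the rule
eventually adds to it an element $n\ge t(F)$. Thus $F_\infty$ is infinite, and by
compactness there is $Y\in P$ that equals $1$ on $F_\infty$. Fix this $Y$. For
every correct $W$ the rule selects infinitely many bits of $W\oplus Y$, all equal
to $1$, so $W\oplus Y\notin\ChS^A$.

\emph{The choice of $W$.} Let $\nu$ be the product of $\mu$ on the even positions
and $\lambda$ on the odd positions, and let $(\mathcal W_n)$ be a universal ML-test
for $\nu$ relative to $G$. The sets
\[
\bigl\{Y':\mu\{W:W\oplus Y'\in\mathcal W_{2n}\}>2^{-n}\bigr\}
\]
are uniformly $\Sigma^0_1(G)$, and by Fubini's theorem the $n$th has
$\lambda$-measure at most $2^{-n}$. As $Y\in\MLR^G$, it lies in only finitely many
of them. Hence for $\mu$-almost every $W$ the sequence $W\oplus Y$ is ML-random for
$\nu$ relative to $G$, and so belongs to $\KLS^G$ by
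Fact~\ref{fact:known}\ref{f:shen}. Some such $W$ is correct.
\end{proof}

\section{Remarks and questions}

We have not determined when $\KLR^B\subseteq\KLR^A$ holds if $B$ has DNC degree and
$A<_{LR}B$. In the example of Section~\ref{sec:why} the inclusion passes through
$\MLR^A$.

\begin{question}
If $\KLR^B\subseteq\KLR^A$ and $A\not\le_TB$, must $\KLR^B\subseteq\MLR^A$?
\end{question}

\begin{remark}[the two hypotheses]
The hypothesis on $B$ in Theorem~\ref{thm:incl} enters only through
Lemma~\ref{lem:short}, so the theorem holds for every pair $A,B$ that satisfies the
conclusion of that lemma. If one assumes merely that $B$ computes no function that
is DNC relative to $A$, there are still infinitely many $r$ for which $\Theta(r)$
has a short description relative to $A$. But $B$ has no evident way to enumerate
infinitely many of them, as Lemma~\ref{lem:had} requires.
\end{remark}

\begin{question}
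Is there a $\Delta^0_2$ set of DNC degree that is a base for KL-randomness?
\end{question}

By Theorem~\ref{thm:base}, a negative answer would characterize the $\Delta^0_2$
bases.

\end{document}
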